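\documentclass[reqno, 11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb F}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Sharply transitive subsets of $\SL(2,q)$]{A short proof that $\SL(2,q)$ has no
sharply transitive subset for $q\ge 13$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Bamberg and Mattheus recently proved that, for a prime $p\ge13$, no subset of
$\mathrm{SL}(2,p)$ is sharply transitive on the nonzero vectors of $\F_p^2$. We derive
their theorem from a double count and the variance of a sum of indicator variables. The
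proof needs no representation theory, association schemes or character sums, and it applies
to $\mathrm{SL}(2,q)$ for every prime power $q\notin\{2,3,5,7,11\}$.
\end{abstract}

\maketitle

\section{Introduction}

A set $S$ of permutations of a finite set $\Omega$ is \emph{sharply transitive} if each
point of $\Omega$ is sent to each point of $\Omega$ by exactly one member of $S$. This note
concerns subsets of $\SL(2,q)$ that are sharply transitive on the nonzero vectors of
$V=\F_q^2$.

For $\mathrm{PGL}(2,q)$ acting on the projective line, the only sharply transitive sets are
cosets of subgroups; see Eberhard \cite{Eberhard} for a short proof and the history.
M\"uller and Nagy \cite{MullerNagy} excluded sharply transitive sets from several other
groups by double counting modulo a prime. In $\SL(2,q)$, Dickson's list of subgroups
\cite[Chapter XII]{Dickson} provides a sharply transitive subgroup for $q=2,3,5,7,11$ and
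for no other $q$.

When $q$ is odd, sharply transitive subsets of $\SL(2,q)$ correspond to maximal partial
ovoids of size $q^2-1$ of the quadric $Q(4,q)$, as shown by Coolsaet, De Beule and Siciliano
\cite{CDS}, who conjectured that the subgroups account for all examples. De Beule and G\'acs
\cite{DeBeuleGacs} had proved that such an odd $q$ must be prime (see also \cite{DeBeule}),
and Bamberg and Mattheus \cite[Theorem 1.1]{BM} excluded the primes $p\ge13$. We give one
short, self-contained proof of both results, which includes even $q$ as well.

\begin{Theorem}\label{main}
If some subset of $\SL(2,q)$ is sharply transitive on $\F_q^2\setminus\{0\}$, then $q$ is a
prime and $q\le 11$.
\end{Theorem}

The overall plan is that of Bamberg and Mattheus. One counts the elements of $S$ that
satisfy a trace condition, finds this count modulo $p$, and shows that the residue forces the
second moment to be too large. Inequality \eqref{eq:consecutive} below is their inequality
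$F_Q\ge0$, and Theorem~\ref{thm:congruence} is a version of their Theorem 3.3. Earlier,
De Beule \cite{DeBeule} had computed such residues for the elliptic quadrics that meet the
partial ovoid, and we borrow his way of deducing that $q$ is prime. Residues of
intersection numbers were also combined with counting by Ball, Govaerts and Storme
\cite{BGS} to classify the ovoids of $Q(4,p)$.

Two changes make the proof short. First, we take the second moment over \emph{all}
$2\times2$ matrices rather than over the group. It then becomes the standard variance bound
for a random hyperplane, which replaces the outer distribution, the intersection numbers and
the count of two-step walks in \cite[\S2]{BM}. Since the bound involves all residues at once,
we also avoid the selection of a good residue in \cite[Lemma 4.1]{BM}. Second, we obtain the
congruence directly from the definition of sharp transitivity, by writing $\det(M)^{q-1}$ as
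a sum over $V$. This replaces the symmetric powers, the Dickson polynomials and the linear
system in \cite[\S3]{BM}.

\subsection*{Declaration of the use of AI}
This note, including its proofs, was produced by an AI system (Claude), starting from
\cite{BM}. No step relies on a computer calculation.

\section{Trace counts and their moments}

Throughout, $q$ is a power of a prime $p$, matrices act on column vectors, and
$S\subseteq\SL(2,q)$ is sharply transitive. Thus $s\mapsto sv$ is a bijection from $S$ to
$V\setminus\{0\}$ for each nonzero $v\in V$, and $n:=|S|=q^2-1$.

Call $b\in\F_q$ \textbf{nonsplit} if $X^2-bX+1$ is irreducible over $\F_q$, and let $\Sigma$
be the set of nonsplit values. Its complement $\{x+x^{-1}:x\in\F_q^\ast\}$ has one element
for each set $\{x,x^{-1}\}$, so
\begin{equation}\label{eq:sigma}
        |\Sigma|=\lfloor q/2\rfloor,\qquad \Sigma=-\Sigma,\qquad \pm2\notin\Sigma .
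\end{equation}
Given $b\in\Sigma$, let $\zeta$ and $\zeta^q=\zeta^{-1}$ be the roots of $X^2-bX+1$ in
$\F_{q^2}$, and put
\[
        \delta=\frac1{b+2},\qquad \lambda=\frac1{1+\zeta}\in\F_{q^2}\setminus\F_q .
\]
Then $\lambda^q=\zeta/(1+\zeta)$, whence $\lambda+\lambda^q=1$ and $\lambda^{q+1}=\delta$.
Therefore
\begin{equation}\label{eq:lambda}
        \lambda^{q-1}=\zeta,\qquad\text{and}\qquad
        \text{$\lambda$ has minimal polynomial $X^2-X+\delta$ over $\F_q$.}
\end{equation}

\begin{Definition}
For a matrix $A\in M_2(\F_q)$, and for $b\in\Sigma$, put
\[
        N(A)=|\{s\in S:\tr(As)=1\}|,\qquad
        D_b=\Bigl\{A\in M_2(\F_q):\det A=\frac1{b+2}\Bigr\}.
\]
\end{Definition}

The sets $D_b$ are distinct cosets of $\SL(2,q)$, so they are disjoint and each has $qn$
elements.

\begin{Lemma}\label{lem:mean}
For every $b\in\Sigma$, the mean of $N$ on $D_b$ is $q-1$.
\end{Lemma}

\begin{proof}
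The matrices of trace $1$ in $D_b$ are the
$\left(\begin{smallmatrix}x&y\\z&1-x\end{smallmatrix}\right)$ with $yz=-(x^2-x+\delta)$.
By \eqref{eq:lambda} this value is nonzero for all $x\in\F_q$, so there are $q(q-1)$ such
matrices. For each $s\in S$ the map $A\mapsto As$ permutes $D_b$. Hence
$\sum_{A\in D_b}N(A)=nq(q-1)=(q-1)|D_b|$.
\end{proof}

\begin{Lemma}\label{lem:variance}
We have
\[
        \sum_{A\in M_2(\F_q)}\Bigl(N(A)-\frac nq\Bigr)^2\le q^2(q-1)n .
\]
\end{Lemma}

\begin{proof}
Choose $A$ uniformly at random from the $q^4$ matrices. The bilinear form $\tr(AB)$ is
nondegenerate, so each of the $n$ events $\tr(As)=1$ has probability $1/q$. The events for
distinct $s,s'\in S$ are independent if $s$ and $s'$ are linearly independent, and are
disjoint otherwise. In both cases their covariance is at most $0$. So $N(A)$ has mean $n/q$
and variance at most $n\cdot\frac1q\bigl(1-\frac1q\bigr)$. Now multiply by $q^4$.
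\end{proof}

\section{A congruence by double counting}

For a column vector $u$ with entries $u_1,u_2\in\F_{q^2}$, put $\phi(u)=(u_1u_2)^{q-1}$. We
use the familiar fact that $\sum_{x\in F}x^i=0$ for a finite field $F$ and $0\le i<|F|-1$,
where $0^0=1$. For prime $q$, the next lemma is the $2\times2$ case of an identity of Glynn
\cite{Glynn}. Note that the entries of $M$ need not lie in $\F_q$.

\begin{Lemma}\label{lem:det}
For every $M\in M_2(\F_{q^2})$, we have $\det(M)^{q-1}=\sum_{v\in V}\phi(Mv)$.
\end{Lemma}

\begin{proof}
Write $M=\left(\begin{smallmatrix}e&f\\g&h\end{smallmatrix}\right)$, so that we are summing
the form $(ex+fy)^{q-1}(gx+hy)^{q-1}$ over $x,y\in\F_q$. The monomial $x^{q-1}y^{q-1}$ sums
to $1$. Every other monomial of degree $2(q-1)$ has an exponent less than $q-1$, and so sums
to $0$. The sum is therefore the coefficient of $x^{q-1}y^{q-1}$. In characteristic $p$,
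\[
        (X-Y)^{q-1}=\frac{X^q-Y^q}{X-Y}=\sum_{i=0}^{q-1}X^iY^{q-1-i},
\]
and in particular $\binom{q-1}{i}=\pm1$. So the coefficient is
\[
        \sum_{i=0}^{q-1}\binom{q-1}{i}^2(eh)^i(fg)^{q-1-i}=(eh-fg)^{q-1}.\qedhere
\]
\end{proof}

\begin{Theorem}\label{thm:congruence}
If $b\in\Sigma$ and $A\in D_b$, then $N(A)+1=b$ in $\F_q$.
\end{Theorem}

\begin{proof}
We evaluate $T=\sum_{s\in S}\det(As-\lambda I)^{q-1}$ in two ways. By \eqref{eq:lambda},
\[
        \det(As-\lambda I)=\lambda^2-\lambda\tr(As)+\delta=\lambda\bigl(1-\tr(As)\bigr).
\]
So $s$ contributes $0$ to $T$ if $\tr(As)=1$, and contributes $\lambda^{q-1}=\zeta$
otherwise. Hence
\[
        T=\zeta\bigl(n-N(A)\bigr)=-\zeta\bigl(N(A)+1\bigr).
\]

On the other hand, for each nonzero $v\in V$ the vector $w=Asv$ runs once through
$V\setminus\{0\}$ as $s$ runs through $S$. As $\phi(0)=0$, Lemma~\ref{lem:det} gives
\[
        T=\sum_{v,w\in V\setminus\{0\}}\phi(w-\lambda v)
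        =\sum_{v,w\in V}\phi(w-\lambda v)-\sum_{w\in V}\phi(w)-\sum_{v\in V}\phi(-\lambda v).
\]
In the first sum on the right, $w-\lambda v$ runs once through $(\F_{q^2})^2$, so this sum is
$\bigl(\sum_{z\in\F_{q^2}}z^{q-1}\bigr)^2=0$. The other two sums are $1$ and $\zeta^2$, by
Lemma~\ref{lem:det} with $M=I$ and $M=-\lambda I$. Thus $T=-1-\zeta^2=-\zeta b$, and the
result follows on comparing the two values of $T$.
\end{proof}

\section{The proof of Theorem \ref{main}}

When $q=p$, we identify the elements of $\Sigma$ with integers in $\{0,1,\dots,p-1\}$. The
hypothesis $p\ge13$ is needed only for the following estimate.

\begin{Lemma}\label{lem:threshold}
If $q=p\ge13$, then $\sum_{b\in\Sigma}b(p-b)\ge p(p-1)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:sigma}, the nonzero elements of $\Sigma$ form $k=\lfloor p/4\rfloor\ge3$ pairs
$\{b,p-b\}$ with $1\le b<p/2$ and $b\ne2$. The smallest such $b$ is at least $1$, the next is
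at least $3$, and the rest are at least $4$. For $p\ge13$ we have $6(p-3)\ge5(p-1)$ and
$8(p-4)\ge6(p-1)$, so
\[
        \sum_{b\in\Sigma}b(p-b)\ge 2(p-1)+6(p-3)+8(p-4)(k-2)\ge(6k-5)(p-1).
\]
If $k=3$ then $6k-5=13=p$, and if $k\ge4$ then $6k-5\ge4k+3\ge p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $N(A)$ is an integer, Theorem~\ref{thm:congruence} shows that $\Sigma\subseteq\F_p$.
As $2\notin\Sigma$, we get $\lfloor q/2\rfloor\le p-1$. Thus $q<2p$, and so $q=p$.

Let $b\in\Sigma$. On $D_b$, the integer-valued function $Y=N-(p-1)$ has mean $0$ by
Lemma~\ref{lem:mean}, and satisfies $Y\equiv b\pmod p$ by Theorem~\ref{thm:congruence}. A
product of two consecutive multiples of $p$ is nonnegative, so
\begin{equation}\label{eq:consecutive}
        0\le(Y-b)(Y-b+p)=Y^2+(p-2b)Y-b(p-b).
\end{equation}
Hence $Y^2$ has mean at least $b(p-b)$ on $D_b$. Since $n/p$ differs from the mean $p-1$ of
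$N$ on $D_b$, it follows that
\[
        \sum_{A\in D_b}\Bigl(N(A)-\frac np\Bigr)^2
        >\sum_{A\in D_b}Y(A)^2\ge pn\cdot b(p-b).
\]
Summing over $b\in\Sigma$, applying Lemma~\ref{lem:variance} and dividing by $pn$, we obtain
\begin{equation}\label{eq:final}
        \sum_{b\in\Sigma}b(p-b)<p(p-1).
\end{equation}
By Lemma~\ref{lem:threshold}, this forces $p\le11$.
\end{proof}

\begin{Remark}
For $p=2,3,5,7,11$ the left-hand side of \eqref{eq:final} is $1,0,8,24,80$ respectively, so
the inequality holds, as the known subgroups require. For $p=13$ we have
$\Sigma=\{\pm3,\pm5,\pm6\}$, and \eqref{eq:final} would read $224<156$. We do not reprove the
uniqueness of the examples for $p=3,5,7,11$, which was established by computer in
\cite[\S5]{CDS}.
\end{Remark}

\begin{thebibliography}{9}

\bibitem{BGS}
S.~Ball, P.~Govaerts and L.~Storme,
\emph{On ovoids of parabolic quadrics},
Des. Codes Cryptogr. \textbf{38} (2006), 131--145.

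\bibitem{BM}
J.~Bamberg and S.~Mattheus,
\emph{There are no sharply transitive subsets of $\mathrm{SL}(2,q)$ for $q\ge13$},
arXiv:2608.17371 (2026).

\bibitem{CDS}
K.~Coolsaet, J.~De Beule and A.~Siciliano,
\emph{The known maximal partial ovoids of size $q^2-1$ of $Q(4,q)$},
J. Combin. Des. \textbf{21} (2013), 89--100; arXiv:1201.5967.

\bibitem{DeBeule}
J.~De Beule,
\emph{On large maximal partial ovoids of the parabolic quadric $Q(4,q)$},
Des. Codes Cryptogr. \textbf{68} (2013), 3--10; arXiv:1201.5992.

\bibitem{DeBeuleGacs}
J.~De Beule and A.~G\'acs,
\emph{Complete arcs on the parabolic quadric $Q(4,q)$},
Finite Fields Appl. \textbf{14} (2008), 14--21.

\bibitem{Dickson}
L.~E.~Dickson,
\emph{Linear groups, with an exposition of the Galois field theory},
Teubner, Leipzig, 1901.

\bibitem{Eberhard}
S.~Eberhard,
\emph{Sharply transitive sets in $\mathrm{PGL}_2(K)$},
arXiv:2105.02760 (2021).

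\bibitem{Glynn}
D.~G.~Glynn,
\emph{The modular counterparts of Cayley's hyperdeterminants},
Bull. Austral. Math. Soc. \textbf{57} (1998), 479--492.

\bibitem{MullerNagy}
P.~M\"uller and G.~P.~Nagy,
\emph{On the non-existence of sharply transitive sets of permutations in certain finite
permutation groups},
arXiv:1005.1598 (2010).

\end{thebibliography}

\end{document}
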